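# Exact minimax matrix denoising for weighted losses and heterogeneous signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a low-rank matrix in Gaussian noise, Leeb found the best denoiser for a weighted Frobenius loss among estimators that keep the leading singular subspaces of the data. We determine the optimum among all estimators. For every distribution of the signal's energy over the rows and columns, we give the exact asymptotic minimax risk. One polynomial-time estimator attains it without knowing this distribution, the rank or the singular values, and it achieves the same bound for independent noise with $4+\kappa$ moments. For heterogeneous signals it strictly improves on spectral and localized denoising, and it recovers signals below the PCA threshold. We also obtain Bayes-optimal denoising under doubly heteroscedastic noise in every fixed rank, and prove a spectral gap conjectured by Zhang and Mondelli.

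## 1. Introduction

### 1.1 Known results

We observe $Y=X+G\in\mathbb R^{p\times n}$, where $p/n\to\gamma\in(0,\infty)$. The signal $X$ has fixed rank $r$ and singular values $t_k$ of order one. The noise entries have variance $1/n$.

For Gaussian noise and the loss $\|\Omega(\hat X-X)\Pi^T\|_F^2$, Leeb [L, Theorem 4.1] found the best *spectral denoiser*. This is the best estimator of the form $U_YCV_Y^T$, where $U_Y,V_Y$ contain the leading $r$ singular vectors of $Y$. Applying it block by block gives *localized denoising*. That method is asymptotically never worse than optimal singular value shrinkage [SN, GD]. Under a weighted orthogonality hypothesis it is strictly better for heterogeneous signals [L, Theorems 5.1, 5.2]. Both methods recover nothing when $t_1\le\gamma^{1/4}$.

The strongest related results that I know are the following.

* **Bayes risk.** Formulas are known for specified priors with finitely many row and column types [M, R, BR, GKKZ]. For suitable i.i.d. priors, message passing started from PCA attains the Bayes risk [MV], even if the prior is unknown [ZSF].
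* **Thresholds.** Spectral methods reach the weak recovery threshold in several block and multi-view models [MKK, BCSH, YSL, DHL]. These results do not give the minimax denoising risk.
* **Doubly heteroscedastic noise.** This is one of Leeb's applications. For rank one and Gaussian factors, Zhang and Mondelli [ZM] computed the Bayes risk of the *whitened* signal at almost every signal strength. Their spectral estimator uses the signal strength, and its guarantee assumes a spectral gap that they conjecture. They prove Bayes optimality only for one factor, under one-sided heteroscedasticity.

### 1.2 Setting

**Noise.** We assume $G=n^{-1/2}\sum_e\xi_eO_e$, where $(O_e)$ is a deterministic Frobenius-orthonormal basis of $\mathbb R^{p\times n}$. The $\xi_e$ are independent, with mean $0$, variance $1$ and uniformly bounded moments of order $4+\kappa$, for some $\kappa>0$. This includes independent entries and is preserved by rotating the rows or columns.

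**Labels and loss.** Row $i$ has a known label $x_i\in\mathcal X$, and column $j$ has a known label $y_j\in\mathcal Y$. Here $\mathcal X,\mathcal Y$ are compact subsets of Euclidean spaces. For a continuous $w\ge0$, put
$$w_{ij}=w(x_i,y_j),\qquad \|Z\|_w^2=\sum_{i,j}w_{ij}Z_{ij}^2 .$$
For Leeb's loss, work in eigenbases of $\Omega^T\Omega$ and $\Pi^T\Pi$, use the eigenvalues as labels, and take $w=xy$. For localized denoising, use block indices as labels and take $w=1$. Labels may also be pixel positions or covariates.

**Profile.** Write $X=UV^T$, where $U,V$ have rows $u_i,v_j\in\mathbb R^r$. A sequence of signals has *profile* $(a,b,A,B)$ if, weakly,
$$\frac1n\sum_i\delta_{x_i}\to a,\quad \frac1n\sum_j\delta_{y_j}\to b,\quad \sum_iu_iu_i^T\delta_{x_i}\to A,\quad \sum_jv_jv_j^T\delta_{y_j}\to B,$$
and $\bar A=A(\mathcal X)$ and $\bar B=B(\mathcal Y)$ are positive definite. Under Leeb's assumptions, every subsequence has a further subsequence with a profile.

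**The risk formula.** Take the Lebesgue decompositions $A=\Sigma\,a+A^s$ and $B=\Gamma\,b+B^s$. For $r\times r$ matrices $P,Q\succeq0$, define
$$K_Q=\Sigma(I+Q\Sigma)^{-1},\qquad M_Q=A-K_Q\,a,\qquad F(Q)=M_Q(\mathcal X),$$
$$L_P=\Gamma(I+P\Gamma)^{-1},\qquad N_P=B-L_P\,b,\qquad \tilde F(P)=N_P(\mathcal Y).$$
Let $(P,Q)$ be the largest solution of
$$P=F(Q),\qquad Q=\tilde F(P), \tag{1}$$
which exists by Lemma 4. Set
$$\mathcal R_w=\iint w(x,y)\,\operatorname{tr}\big[A(dx)B(dy)-M_Q(dx)N_P(dy)\big]. \tag{2}$$
This number is unchanged by the substitution $(U,V)\mapsto(UC,VC^{-T})$.

### 1.3 Results

**Theorem 1.** There is an estimator $\hat X$, computed in polynomial time from $Y$, the labels and $w$, for which (a) holds. It is optimal in the sense of (b).

(a) For every deterministic signal sequence with a profile, and all noise as above,
$$\mathbb E\big(\|\hat X-X\|_w^2-\mathcal R_w\big)_+\to0 .$$

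(b) Let the noise be Gaussian. Fix the labels and the profile of some signal sequence. For every sequence of estimators $\tilde X$, even one that knows this profile, some deterministic signal sequence with this profile satisfies
$$\liminf\mathbb E\|\tilde X-X\|_w^2\ge\mathcal R_w .$$

No delocalization, weighted orthogonality or separation of singular values is assumed. Components may lie below the PCA threshold, and the matrices $\Sigma(x),\Gamma(y)$ need not commute.

Call a profile *homogeneous* if $A=\bar A\,a/\gamma$ and $B=\bar B\,b$. Write $\mathcal R^{\rm spec}$, $\mathcal R^{\rm loc}$ and $\mathcal R^{\rm shr}$ for the limiting losses of optimal spectral denoising, localized denoising and optimal shrinkage.

**Theorem 2.** In (a) and (b), assume fixed singular values $t_1>\dots>t_r>\gamma^{1/4}$.

(a) Consider Leeb's loss, with the eigenvalues of $\Omega^T\Omega$ and $\Pi^T\Pi$ bounded away from zero. Then $\mathcal R_{xy}\le\mathcal R^{\rm spec}$, with equality if and only if the profile is homogeneous.

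(b) Consider finitely many blocks of positive limiting proportions. Unless the profile is homogeneous,
$$\mathcal R_1<\mathcal R^{\rm loc}<\mathcal R^{\rm shr}.$$

(c) Suppose $A^s=B^s=0$ and $\Sigma,\Gamma$ are bounded. Then $\mathcal R_1<\lim\|X\|_F^2$ if and only if the map
$$C\mapsto\int\Gamma\Big(\int\Sigma C\Sigma\,da\Big)\Gamma\,db$$
on symmetric matrices has spectral radius greater than $1$.

In rank one, let $f$ and $g$ be the energy densities of the two singular vectors with respect to the probability measures $a/\gamma$ and $b$. The condition in (c) becomes $t^4\|f\|_2^2\|g\|_2^2>\gamma$. For every heterogeneous profile this is strictly weaker than the PCA condition $t^4>\gamma$.

**Corollary 3.** Let $Y=UV^T+\Xi^{1/2}G\Theta^{1/2}$ with $G$ Gaussian. Suppose $\Xi,\Theta$ are known, have limiting spectral distributions, and have spectra in a fixed compact subset of $(0,\infty)$. Let the rows of $U$ and $V$ be independent $N(0,\Sigma_0/n)$ and $N(0,\Gamma_0/n)$ vectors, with $\Sigma_0,\Gamma_0\succ0$. Work in eigenbases of $\Xi,\Theta$, use the eigenvalues as labels, and put $\Sigma(x)=\Sigma_0/x$, $\Gamma(y)=\Gamma_0/y$ and $A^s=B^s=0$.

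(a) The minimum mean squared error for $UV^T$ converges to $\mathcal R_{xy}$. It is attained asymptotically in polynomial time, without knowledge of $r,\Sigma_0,\Gamma_0$.

(b) Suppose $r=1$ and the condition in Theorem 2(c) holds. Put
$$D=\operatorname{diag}\Big(\frac1{K_Q(x_i)}+\int L_P\,db\Big),\qquad \tilde D=\operatorname{diag}\Big(\frac1{L_P(y_j)}+\int K_Q\,da\Big).$$
For some $\delta>0$, the second singular value of $D^{-1/2}\Xi^{-1/2}Y\Theta^{-1/2}\tilde D^{-1/2}$ is at most $1-\delta$ with probability tending to one.

Up to transposition, the matrix in (b) is the preprocessed matrix of [ZM]. They conjectured that its limiting second singular value is below $1$ throughout this regime.

**Credit and scope.** Equation (1) is the familiar state evolution equation for Gaussian priors, and its rank-one form appears in [BR, ZM]. The new statement is that (2) is the minimax risk for arbitrary deterministic profiles and can be attained adaptively and efficiently.

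The estimator minimizes a Stein-type risk bound built from a matrix-valued version of the Bethe Hessian [SKZ]. The operator factorization in Section 3 is the one behind Lehner's formula [Leh]. The lower bound uses the area argument of [DAM].

The results are asymptotic, and I do not claim that the adaptive search is practical at moderate $n$. Optimality is claimed only for Gaussian noise.

In proving Theorem 1 we rescale so that $0\le w\le1$.

## 2. The fixed point equation

Call $(P,Q)\succeq0$ a *subsolution* if $P\preceq F(Q)$ and $Q\preceq\tilde F(P)$.

**Lemma 4.**

(a) The measures $M_Q,N_P$ are positive semidefinite and increase with $Q,P$. Equation (1) has a solution that dominates every subsolution.

(b) For $Q\succeq0$ and $0<\tau<1$, there is $\tau'>\tau$ with $F(\tau Q)\succeq\tau'F(Q)$. The same holds for $\tilde F$.

(c) The largest solution $(P_\lambda,Q_\lambda)$ of $P=F(\lambda Q)$, $Q=\tilde F(\lambda P)$ is nondecreasing and continuous in $\lambda>0$.

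(d) If $\bar A=I$ and $(P,Q)$ solves (1), then $\ker P=\ker Q$. This subspace is invariant under all values of the measures $A$ and $B$.

*Proof.* With the operator monotone function $\chi(s)=s/(1+s)$, we have
$$M_Q=A^s+\Sigma^{1/2}\chi(\Sigma^{1/2}Q\Sigma^{1/2})\Sigma^{1/2}\,a. \tag{3}$$
Thus $F$ is monotone and continuous, with $0\preceq F\preceq\bar A$, and similarly for $\tilde F$. Iterating (1) from $(\bar A,\bar B)$ gives a decreasing sequence that dominates every subsolution. Its limit proves (a).

For $s>0$ we have $\chi(\tau s)>\tau\chi(s)$. Hence $F(\tau Q)-\tau F(Q)$ is positive semidefinite and has the same kernel as $F(Q)$, namely
$$\{\zeta:\ A^s(\mathcal X)\zeta=0,\quad Q\Sigma\zeta=0\ \ a\text{-a.e.}\}. \tag{4}$$
This proves (b).

In (c), monotonicity follows from (a). The right limit at $\lambda$ is a solution dominating the largest solution, so the two are equal. By (b), for each $\tau<1$ the pair $\tau(P_\lambda,Q_\lambda)$ is a subsolution at all $\lambda'<\lambda$ sufficiently close to $\lambda$. This gives left continuity.

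Finally, (4) shows that every value of $A$ maps $\ker P$ into $\ker Q$. Likewise every value of $B$ maps $\ker Q$ into $\ker P$. Since $\bar A=I$ and $\bar B$ is invertible, the kernels coincide. ∎

## 3. A resolvent lemma

"Polylog" means at most a fixed power of $\log n$. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ for large $n$. We write $s\approx s'$ if $|s-s'|\le n^{-c}$ w.h.p. The exponents $c>0$ depend only on $\kappa$. All estimates are uniform over objects obeying given polylog bounds, so we may take union bounds over polylog many of them.

Call a symmetric $d\times d$ random matrix $\mathbb G$, with $d\le n^2$, *tame* if

* $\mathbb G$ is the image of $G$ under a deterministic linear map of polylog norm, using Frobenius norms on both sides, and
* $\sigma^2=\|\mathbb E\mathbb G^2\|$ is polylog.

Let $v^2$ be the operator norm of the covariance matrix of the entries of $\mathbb G$. Then $v\le n^{-1/2}\,\mathrm{polylog}$.

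Write $\mathbb G=\sum_e\xi_e\mathbb A_e$. Let $\ell_e$ be the creation operators on full Fock space. They satisfy $\ell_e^*\ell_{e'}=\delta_{ee'}$, and the $\ell_e+\ell_e^*$ form a free semicircular family. Put $T=\sum_e\mathbb A_e\otimes\ell_e$. Identifying a deterministic matrix $D$ with $D\otimes1$, we have
$$T^*DT=\mathcal S(D):=\mathbb E[\mathbb GD\mathbb G],\qquad \|T\|=\sigma. \tag{5}$$

We use one result from random matrix theory. It combines [BBH, Theorem 2.1] and [BH, Theorem 2.6], in their arXiv numbering.

> Let $D$ be deterministic and symmetric, and suppose $\|\xi_e\mathbb A_e\|\le\rho$ almost surely for all $e$. With probability at least $1-(d+1)e^{-t}$, every eigenvalue of $D-\mathbb G$ is within
> $$C\big(\sqrt{v\sigma}(\log d)^{3/4}+v\sqrt t+\rho^{1/3}\sigma^{2/3}t^{2/3}+\rho t\big)$$
> of the spectrum of $D-T-T^*$. Here $C$ is universal.

It follows that, for any collection of at most $n^2$ pairs $(D,\mathbb G)$ with $\mathbb G$ tame, w.h.p. all pairs satisfy
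$$\operatorname{sp}(D-\mathbb G)\subset\operatorname{sp}(D-T-T^*)+[-n^{-c},n^{-c}]. \tag{6}$$

To see this, choose $0<\alpha<1/4$ with $(1/2-\alpha)(4+\kappa)>2$. Truncate each $\xi_e$ at $n^{1/2-\alpha}$, then center and standardize, obtaining a noise matrix $G'$. W.h.p. no variable is truncated. Truncation changes means and standard deviations by $O(n^{-1+2\alpha})$, so Markov's inequality gives $\|G-G'\|_F\approx0$. Apply the quoted result to $G'$, with $\rho\le n^{-\alpha}\,\mathrm{polylog}$ and $t=10\log n$, and take a union bound.

**Lemma 5.** Let $\mathbb G,\mathbb G'$ be tame, and suppose the operator $T$ of $\mathbb G$ satisfies $\|(1-T)^{-1}\|\le\beta$, with $\beta$ polylog. Then w.h.p.
$$H_0:=I+\mathbb E\mathbb G^2-\mathbb G\succeq(\beta^{-2}-n^{-c})I .$$
Put $R=H_0^{-1}$. For deterministic vectors $f,f'$ and a deterministic symmetric matrix $D$, all of polylog norm,
$$f^TRf'\approx f^Tf', \tag{7}$$
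$$f^TR\big(\mathbb G'-\mathbb E[\mathbb G\mathbb G'+\mathbb G'\mathbb G]\big)Rf'\approx0, \tag{8}$$
$$f^TR\big(D-\mathcal S(D)\big)Rf\approx f^TDf. \tag{9}$$

*Proof.* By (5), the operator corresponding to $H_0$ in (6) is
$$\mathbf H=(1-T)^*(1-T)\succeq\beta^{-2}.$$
This gives the lower bound on $H_0$. It also gives $\|H_0\|\le\|\mathbf H\|+1$ w.h.p., which is polylog.

For (7), polarization reduces us to $f=f'$ of unit length. Let $\pi=ff^T\otimes1$. By (5), $\|\pi T\|^2=\|\mathcal S(ff^T)\|\le v^2$. Since $\pi(1-T)^{-1}=\pi+\pi T(1-T)^{-1}$, we obtain
$$\|\pi\mathbf H^{-1}\pi-\pi\|\le2\beta v+\beta^2v^2 .$$
Take $c<1/2$ as in (6) and put $\varepsilon=n^{-c/2}$. Suppose $0\le\theta\le\|\mathbf H\|+1$ and $|\theta-1|\ge\varepsilon$. On the range of $\pi$, the operator $\pi-\theta\pi\mathbf H^{-1}\pi$ then has an inverse of norm at most $2/\varepsilon$. The Woodbury identity gives
$$\|(\mathbf H-\theta\pi)^{-1}\|\le\mathrm{polylog}/\varepsilon .$$
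Apply (6) on a $1/n$-net of these values of $\theta$. W.h.p., $H_0-\theta ff^T$ is invertible for all such $\theta$. But it is singular at $\theta=1/(f^TRf)\in(0,\|H_0\|]$. Thus $|1/(f^TRf)-1|<\varepsilon$, proving (7).

For (8), apply (7) also to $\mathbb G+s\mathbb G'$, where $s$ is a negative power of $n$. A Neumann series shows that the hypothesis holds with $2\beta$. Denote the middle factor in (8) by $\Delta$. The new inverse is, w.h.p.,
$$R_s=(H_0-s\Delta+s^2\,\mathbb E\mathbb G'^2)^{-1}=R+sR\Delta R+O(s^2\,\mathrm{polylog}).$$
Both $f^TR_sf'$ and $f^TRf'$ are within $n^{-c'}$ of $f^Tf'$, where $c'$ does not depend on $s$. Taking $s=n^{-c'/2}$ proves (8).

For (9), use (8) with the tame matrix $\mathbb G'=D\mathbb G+\mathbb GD$. Put $z=Rf$ and $S=\mathbb E\mathbb G^2$. Then
$$\mathbb Gz=(I+S)z-f,\qquad \mathbb E[\mathbb G\mathbb G'+\mathbb G'\mathbb G]=2\mathcal S(D)+DS+SD .$$
Substitution gives $z^T(D-\mathcal S(D))z\approx z^TDf$. By (7), $z^TDf\approx f^TDf$. ∎

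## 4. The estimator and the proof of Theorem 1(a)

### 4.1 Definition

A *design* is a family of symmetric $k\times k$ matrices $\Phi_i$ ($i\le p$) and $\Psi_j$ ($j\le n$). For $Z\in\mathbb R^{p\times n}$, let $\Lambda(Z)$ be the following symmetric matrix on $(\mathbb R^k)^p\oplus(\mathbb R^k)^n$. Its block between row $i$ and column $j$ is $Z_{ij}\Phi_i\Psi_j$, and its row–row and column–column blocks vanish.

Define a linear map $\mathcal Z$ from symmetric matrices to $\mathbb R^{p\times n}$ by
$$\operatorname{tr}(\Lambda(Z)W)=2\langle Z,\mathcal Z(W)\rangle .$$
For a vector $z=(z_i;z'_j)$ we have $\mathcal Z(zz^T)=\hat U\hat V^T$, where $\hat U,\hat V$ have rows $\hat u_i=\Phi_iz_i$ and $\hat v_j=\Psi_jz'_j$.

Take $\mathbb G=\Lambda(G)$. For block-diagonal $D=\operatorname{diag}(D_i;D'_j)$,
$$\mathcal S(D)=\operatorname{diag}\Big(\Phi_i\Big[\frac1n\sum_j\Psi_jD'_j\Psi_j\Big]\Phi_i\ ;\ \Psi_j\Big[\frac1n\sum_i\Phi_iD_i\Phi_i\Big]\Psi_j\Big). \tag{10}$$
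Writing $\circ$ for the entrywise product, put
$$S_w=\mathbb E[\Lambda(G)\Lambda(w\circ G)]=\operatorname{diag}\Big(\frac1n\sum_jw_{ij}\Phi_i\Psi_j^2\Phi_i\ ;\ \frac1n\sum_iw_{ij}\Psi_j\Phi_i^2\Psi_j\Big).$$
Thus $0\preceq S_w\preceq S_1=\mathcal S(I)$. Call the design *$h$-stable* if
$$k\le h,\qquad \|\Phi_i\|,\|\Psi_j\|\le h,\qquad J:=\sum_{m\ge0}\mathcal S^m(I)\preceq hI .$$

List, in order of description length, all triples $(\Phi,\Psi,h)$ in which $h$ is a positive integer and $\Phi,\Psi$ are symmetric matrices of the same size whose entries are rational polynomials. A triple gives the design $\Phi_i=\Phi(x_i)$, $\Psi_j=\Psi(y_j)$. It is *admissible* if it is among the first $\log n$ triples, $h\le\log n$, and its design is $h$-stable.

For an admissible triple, put
$$H=I+S_1-\Lambda(Y),\qquad E=h^{-1}I+750\,h^7H^2,$$
$$g(W)=\operatorname{tr}\big[(\Lambda(w\circ Y)-2S_w-E)W\big]-\|\mathcal Z(W)\|_w^2 .$$

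**The estimator.** Maximize $g(W)$, to within $1/\log n$, over admissible triples and matrices $W\succeq0$ with $\operatorname{tr}W\le h$. Output $\hat X=\mathcal Z(W)$. If no triple is admissible, output $0$.

This takes polynomially many arithmetic operations. Stability is checked by solving the linear system $J-\mathcal S(J)=I$ and testing $0\preceq J\preceq hI$. For each triple, $g$ is a concave quadratic, and $\|\mathcal Z(W)\|_F\le h^3$ on the feasible set. The Frank–Wolfe method therefore reaches the required accuracy with polylog many leading-eigenvector computations.

### 4.2 The objective bounds the risk

Define the improvement over the zero estimator by
$$\operatorname{gain}(W)=\|X\|_w^2-\|X-\mathcal Z(W)\|_w^2 .$$

**Lemma 6.** Let $X$ be deterministic, with rank at most $r$ and $\|X\|_F\le\log n$. W.h.p., for all admissible triples and feasible $W$,
$$\operatorname{gain}(W)-2\operatorname{tr}(EW)-n^{-c}\le g(W)\le\operatorname{gain}(W)+n^{-c}.$$

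*Proof.* Fix an $h$-stable design. By (5), $T^*JT=J-I\preceq(1-1/h)J$. Thus $T$ is a strict contraction in an equivalent norm, and $1-T$ is invertible. If $\zeta'=(1-T)\zeta$, then
$$\|\zeta\|^2=\langle\zeta,J\zeta\rangle-\langle\zeta-\zeta',J(\zeta-\zeta')\rangle\le2h\|\zeta\|\|\zeta'\| .$$
So Lemma 5 applies with $\beta=2h$, and w.h.p.
$$H_0\succeq(5h^2)^{-1}I. \tag{11}$$

Put $\Delta=\Lambda(w\circ G)-2S_w$. By (5) and (6), w.h.p. $\|\Delta\|\le2\sqrt h+2h+o(1)\le5h$.

The deterministic matrix $\Lambda(X)$ has rank at most $2rk$ and polylog norm. Apply (8), with $\mathbb G'=\Lambda(w\circ G)$, to an orthonormal basis of its range. This gives
$$\|\Lambda(X)R\Delta R\Lambda(X)\|\approx0 .$$
Since $H=H_0-\Lambda(X)$, every vector $z$ decomposes as $z=z_0+e$, with $z_0=R\Lambda(X)z$ and $e=RHz$. Therefore, w.h.p., for all $z$,
$$\begin{aligned}|z^T\Delta z|&=|z_0^T\Delta z_0+2z^T\Delta e-e^T\Delta e|\\&\le n^{-c}\|z\|^2+10h\|z\|\|e\|+5h\|e\|^2\\&\le(n^{-c}+h^{-1})\|z\|^2+30h^3\|e\|^2\\&\le n^{-c}\|z\|^2+z^TEz .\end{aligned}$$
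The last step uses (11). Finally, $g(W)=\operatorname{gain}(W)+\operatorname{tr}[(\Delta-E)W]$. A union bound over the triples completes the proof. ∎

Let $g_*\ge0$ be the maximum of the objective, with $g_*=0$ if no triple is admissible. Lemma 6 gives, w.h.p.,
$$\|\hat X-X\|_w^2\le\|X\|_w^2-g_*+o(1). \tag{12}$$
We always have $\|\hat X\|_F\le\log^3n$, so the exceptional event contributes $o(1)$ to the expected loss. Hence the losses are uniformly integrable. This remains true for random $X$, independent of $G$, if every moment of $\|X\|_F$ is bounded in $n$.

Since $\|X\|_w^2\to\iint w\operatorname{tr}(dA\,dB)$, it remains to prove
$$g_*\ge\iint w\operatorname{tr}(dM_Q\,dN_P)-o_{\mathbb P}(1). \tag{13}$$

### 4.3 A design that attains the bound

**Step 1: restriction to the recoverable subspace.** Normalize $\bar A=I$. By Lemma 4(d), after a rotation both $P$ and $Q$ have range $\mathbb R^k\oplus0$, and $A,B$ are block diagonal. The positive semidefinite measures $M_Q,N_P$ have total masses $P,Q$, so they vanish outside the first block. If $k=0$, then (13) is trivial. Assume $k\ge1$.

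Let $\iota:\mathbb R^k\to\mathbb R^r$ be the inclusion, and put $u'_i=\iota^Tu_i$, $v'_j=\iota^Tv_j$ and $A'=\iota^TA\iota$. In this subsection $P,Q,M,N,K,L$ denote the first $k\times k$ blocks of $P,Q,M_Q,N_P,K_Q,L_P$. In particular, $P,Q\succ0$.

Redefine $K=Q^{-1}$ on an $a$-null set carrying $A^s$, and $L=P^{-1}$ on a $b$-null set carrying $B^s$. Then $0\preceq K\preceq Q^{-1}$. Checking the absolutely continuous and singular parts separately gives
$$dM=dA'\,QK=KQ\,dA'\,QK+KQK\,da. \tag{14}$$
The analogous identities hold for $N$.

The matrix $\int KQ\,dA'\,QK$ is positive definite. Indeed, if $\zeta$ lies in its kernel, Cauchy–Schwarz gives $\zeta^TP\zeta=\int\zeta^TdA'\,QK\zeta=0$. Consequently the positive linear map
$$\mathcal T(P',Q')=\Big(\int KQ'K\,da,\ \int LP'L\,db\Big)$$
satisfies $\mathcal T(P,Q)\preceq(1-2\delta)(P,Q)$ for some $\delta>0$. In particular, its spectral radius is less than $1$.

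**Step 2: stable polynomial designs.** By the theorems of Lusin and Weierstrass, choose uniformly bounded symmetric rational polynomial matrices such that
$$\Phi^{(m)}\to K^{1/2}\ \text{ in }L^2(a+\operatorname{tr}A),\qquad \Psi^{(m)}\to L^{1/2}\ \text{ in }L^2(b+\operatorname{tr}B).$$
For the $m$th design, put $D_0=\operatorname{diag}(\Phi_iQ\Phi_i;\Psi_jP\Psi_j)$. For large $m$ and then large $n$, (10) gives
$$\mathcal S(D_0)\preceq(1-\delta)D_0,\qquad \mathcal S(I)\preceq CD_0,$$
with $C$ independent of $m$. Thus $J\preceq I+CD_0/\delta$. These designs are therefore $h_0$-stable for some $h_0$ independent of $m$.

**Step 3: an approximate null vector of $H$.** Put
$$f=(\Phi_iQu'_i;\ \Psi_jPv'_j),\qquad z=Rf,$$
and define $\hat U,\hat V$ from $z$ as in Section 4.1. By (11), $\|z\|\le C_0$ w.h.p., with $C_0$ independent of $m$.

In the rest of this subsection, an arrow means convergence up to an error $\varepsilon_m+o_{\mathbb P}(1)$. Here $n\to\infty$ with $m$ fixed, and the $\varepsilon_m$ are deterministic and tend to zero.

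For continuous $\varphi$, each entry of $\sum_i\varphi(x_i)u_i\hat u_i^T$ is the inner product of $z$ with a bounded deterministic vector. By (7) and (14),
$$\sum_i\varphi(x_i)u_i\hat u_i^T\to\iota\int\varphi\,dM,\qquad \sum_j\psi(y_j)v_j\hat v_j^T\to\iota\int\psi\,dN \tag{15}$$
for continuous $\varphi,\psi$. In particular, $U^T\hat U\to\iota P$ and $V^T\hat V\to\iota Q$.

The $i$th row block of $Hz=f-\Lambda(X)z$ is $\Phi_i(Q\iota^T-\hat V^TV)u_i$, and the column blocks are analogous. Hence
$$\|Hz\|\to0. \tag{16}$$

**Step 4: its Gram matrices.** Apply (9) with $D=\operatorname{diag}(\varphi(x_i)\Phi_iC\Phi_i;\,0)$, as $C$ runs through a basis of the symmetric $k\times k$ matrices. Writing $K_i=\Phi_i^2$, we get
$$\sum_i\varphi(x_i)\hat u_i\hat u_i^T\approx\sum_i\varphi(x_i)K_iQu'_i(u'_i)^TQK_i+\frac1n\sum_i\varphi(x_i)K_i\hat V^T\hat VK_i. \tag{17}$$
There is an analogous column identity. Taking $\varphi=1$ and comparing with (14) gives
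$$(\mathrm{id}-\mathcal T)\big(\hat U^T\hat U-P,\ \hat V^T\hat V-Q\big)\to0 .$$
Since $\mathrm{id}-\mathcal T$ is invertible, $\hat U^T\hat U\to P$ and $\hat V^T\hat V\to Q$. Substituting back into (17) yields
$$\sum_i\varphi(x_i)\hat u_i\hat u_i^T\to\int\varphi\,dM,\qquad \sum_j\psi(y_j)\hat v_j\hat v_j^T\to\int\psi\,dN. \tag{18}$$

**Step 5: conclusion.** By (15) and (18), both $\langle w\circ X,\hat U\hat V^T\rangle$ and $\|\hat U\hat V^T\|_w^2$ tend to $\iint w\operatorname{tr}(dM\,dN)$. This holds first for products $w=\varphi\psi$, and then for all continuous $w$ by Stone–Weierstrass. So $\operatorname{gain}(zz^T)$ has the same limit.

For a fixed integer $h\ge\max(h_0,C_0^2)$, the triple $(\Phi^{(m)},\Psi^{(m)},h)$ is eventually admissible, and $zz^T$ is feasible w.h.p. Moreover,
$$z^TEz\le C_0^2/h+750h^7\|Hz\|^2 .$$
Choose $h$ large and then $m$ large, and let $n\to\infty$. Lemma 6 and (16) give (13). This proves Theorem 1(a). ∎

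## 5. The lower bound

In this section the noise is Gaussian. Consider priors with independent rows $u_i\sim N(\bar u_i,\Sigma_i/n)$ and $v_j\sim N(\bar v_j,\Gamma_j/n)$ that satisfy the following conditions and their column analogues.

* **(P1)** For large $n$, $\max_i\|\Sigma_i\|\le\log n$. Also, $\frac1n\sum_i\varphi(x_i,\Sigma_i)\to\int\varphi(x,\Sigma(x))\,da$ for every continuous $\varphi$ of at most linear growth.
* **(P2)** Only $o(n)$ of the $\bar u_i$ are nonzero, and $\sum_i\bar u_i\bar u_i^T\delta_{x_i}\to A^s$.

Such a prior exists for the profile of any signal sequence. To construct it, approximate $\Sigma$ in $L^1(a)$ by continuous positive semidefinite functions $\Sigma^{(m)}$. By regularity, choose continuous $\eta_m:\mathcal X\to[0,1]$ with $a(\operatorname{supp}\eta_m)\to0$ that converge in $L^2(\operatorname{tr}A)$ to the indicator of an $a$-null set carrying $A^s$. Set $\Sigma_i=\Sigma^{(m)}(x_i)$, and let $\bar u_i$ be $\eta_m(x_i)$ times the $i$th row of the given signal's left factor. Then let $m=m(n)$ grow sufficiently slowly.

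A sample from such a prior has profile $(a,b,A,B)$ almost surely. Indeed, each entry of $\sum_i\varphi(x_i)u_iu_i^T$ is a Gaussian polynomial of degree two, with the correct limiting mean and variance $O(\log^2n/n)$. Its fourth central moments are therefore summable.

**Proposition 7.** For every such prior and every weight $w$,
$$\mathbb E\|X-\mathbb E[X\mid Y]\|_w^2\to\mathcal R_w .$$

*Proof.* Let $Y^\lambda=\sqrt\lambda X+G$, and define
$$m_n(\lambda)=\mathbb E\|X-\mathbb E[X\mid Y^\lambda]\|_F^2,\qquad m(\lambda)=\operatorname{tr}(\bar A\bar B-P_\lambda Q_\lambda).$$
The factors $\lambda^{1/4}U,\lambda^{1/4}V$ have largest fixed point $\sqrt\lambda(P_\lambda,Q_\lambda)$. Theorem 1(a) and the uniform integrability noted after (12) therefore give
$$\limsup_n m_n(\lambda)\le m(\lambda). \tag{19}$$
The I-MMSE identity [GSV] states that
$$\frac2nI(U,V;Y^\lambda)=\int_0^\lambda m_n(s)\,ds. \tag{20}$$
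We compare the integrals of $m$ and $m_n$ with
$$\mathcal J(\lambda)=\int\log\det(I+\lambda\Sigma\bar B)\,da+\int\log\det(I+\lambda\Gamma\bar A)\,db .$$
By Jensen's inequality, $\mathcal J(\lambda)=O(\log\lambda)$ as $\lambda\to\infty$.

**The integral of $m$.** Consider the $C^1$ function
$$\mathcal V(\lambda,P,Q)=\int\log\det(I+\lambda\Sigma Q)\,da+\int\log\det(I+\lambda\Gamma P)\,db+\lambda\operatorname{tr}[(\bar A-P)(\bar B-Q)].$$
Its gradients in $Q$ and $P$ are $\lambda(P-F(\lambda Q))$ and $\lambda(Q-\tilde F(\lambda P))$. Both vanish at $(P_\lambda,Q_\lambda)$, and there $\partial_\lambda\mathcal V=m(\lambda)$. By Lemma 4(c), this path is continuous and of bounded variation. The chain rule gives
$$\int_0^\lambda m=\mathcal V(\lambda,P_\lambda,Q_\lambda).$$
Since $K_Q\preceq Q^{-1}$ and $L_P\preceq P^{-1}$, the pair $(\bar A/2,\bar B/2)$ is a subsolution for large $\lambda$. The same bounds then show that $\bar A-P_\lambda$ and $\bar B-Q_\lambda$ are $O(1/\lambda)$. Hence
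$$\int_0^\lambda m\le\mathcal J(\lambda)+O(1/\lambda). \tag{21}$$

**The integral of $m_n$.** Fix a large $\lambda$ and put $\varepsilon=\lambda^{-1/2}$. We use
$$I(U,V;Y^\lambda)=I(V;Y^\lambda\mid U)+I(U;Y^\lambda).$$
Given $U$, the columns are independent Gaussian linear models. Since $U^TU\to\bar A$,
$$\frac2nI(V;Y^\lambda\mid U)=\frac1n\sum_j\mathbb E\log\det(I+\lambda\Gamma_jU^TU)\ge\int\log\det(I+\lambda\Gamma\bar A)\,db-o(1). \tag{22}$$

For the other term we reveal some rows. Choose a deterministic set $\mathcal I$ containing every row with nonzero mean, such that the sums in (P1) restricted to $\mathcal I$ converge to $\varepsilon$ times their full limits. Independent random selection shows that such sets exist. Let $U_0$ consist of the rows of $U$ in $\mathcal I$. Let $\mathcal F$ be generated by $U_0$ and the corresponding rows of $Y^\lambda$.

The remaining $u_i$ are independent of each other and of $(\mathcal F,V)$. The chain rule gives
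$$I(U;Y^\lambda)\ge\sum_{i\notin\mathcal I}I(u_i;Y_i^\lambda\mid\mathcal F). \tag{23}$$
Given $\mathcal F$, the $v_j$ are independent Gaussians with covariances $\Gamma'_j/n$, where
$$\Gamma'_j=\Gamma_j(I+\lambda U_0^TU_0\Gamma_j)^{-1}.$$
Thus $\Gamma'_j\preceq\Gamma_j$, and $\Gamma'_j\preceq(\lambda U_0^TU_0)^{-1}$ when the inverse exists. Also,
$$U_0^TU_0\to A^s(\mathcal X)+\varepsilon\int\Sigma\,da\succeq\varepsilon\bar A .$$
Put $\tilde V=\mathbb E[V\mid\mathcal F]$. By Chebyshev's inequality, with probability tending to one, $\|V-\tilde V\|_F^2\le C/(\varepsilon\lambda)$. Hence, with probability tending to one,
$$\tilde V^T\tilde V\succeq(1-\tau)\bar B,\qquad \tau=O(\lambda^{-1/4}).$$

For $i\notin\mathcal I$, write
$$Y_i^\lambda=\sqrt\lambda\,\tilde Vu_i+\zeta_i,\qquad \zeta_i=\sqrt\lambda(V-\tilde V)u_i+G_i .$$
Given $\mathcal F$, the vector $\zeta_i$ is centered and uncorrelated with $u_i$. Its covariance is diagonal, with entries
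$$\frac1n+\frac{\lambda\operatorname{tr}(\Gamma'_j\Sigma_i)}{n^2}\le\frac{1+o(1)}n .$$
Express $u_i$ as a linear image of a standard Gaussian vector. The conditional entropy of that vector is at most the Gaussian entropy associated with its linear regression error. This gives
$$2I(u_i;Y_i^\lambda\mid\mathcal F)\ge\mathbb E\log\det\big(I+(1-o(1))\lambda\Sigma_i\tilde V^T\tilde V\big).$$
For $C\succeq0$ we have $\log\det(I+(1-\tau)C)\ge\log\det(I+C)+r\log(1-\tau)$. Combining these bounds with (20), (22) and (23) yields
$$\liminf_n\int_0^\lambda m_n\ge(1-\varepsilon)\mathcal J(\lambda)+\gamma r\log(1-\tau)=\mathcal J(\lambda)-O(\lambda^{-1/4}). \tag{24}$$

**Comparison.** By (19) and dominated convergence, $\int_0^\lambda(m_n-m)_+\to0$. With (21) and (24), this gives
$$\limsup_n\int_0^\lambda|m_n-m|=O(\lambda^{-1/4}).$$
Letting $\lambda\to\infty$ shows that $m_n\to m$ in $L^1[0,2]$. Each $m_n$ is nonincreasing and $m$ is continuous. Therefore $m_n(1)\to m(1)=\mathcal R_1$.

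The posterior mean minimizes every weighted Bayes risk. By Theorem 1(a), its risks for $w$ and $1-w$ are at most $\mathcal R_w+o(1)$ and $\mathcal R_{1-w}+o(1)$. Their sum tends to $\mathcal R_1=\mathcal R_w+\mathcal R_{1-w}$. So each converges to its upper bound. ∎

**Proof of Theorem 1(b).** Choose sets $\mathcal A_n$ of factors, with prior probability tending to one, such that every sequence drawn from them has the given profile and satisfies $\|X\|_F\le C$. Project $\tilde X$ onto $\{Z:\|Z\|_w\le C\}$. This does not increase its loss on $\mathcal A_n$. After projection, the complement of $\mathcal A_n$ contributes $o(1)$ to the Bayes risk. Proposition 7 now gives
$$\sup_{\mathcal A_n}\mathbb E\|\tilde X-X\|_w^2\ge\mathcal R_w-o(1).$$
Choose an approximate maximizer for each $n$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

### 6.1 Leeb's risk in the present notation

Normalize $\bar A=I$ and $\bar B=\operatorname{diag}(t_k^2)$. The limiting squared PCA overlaps are
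$$c_k^2=\frac{t_k^4-\gamma}{t_k^4+\gamma t_k^2},\qquad \tilde c_k^2=\frac{t_k^4-\gamma}{t_k^4+t_k^2}.$$
Put $P_\circ=\operatorname{diag}(c_k^2)$ and $Q_\circ=\operatorname{diag}(t_k^2\tilde c_k^2)$. For a homogeneous profile, the iteration in Lemma 4(a) stays diagonal. Solving its scalar equations shows that $(P,Q)=(P_\circ,Q_\circ)$ in that case.

For continuous $\varphi\ge0$ with $a_\varphi=\int\varphi\,da>0$, put $A_\varphi=\int\varphi\,dA$. Define $b_\psi,B_\psi$ similarly, and set
$$P^\varphi=A_\varphi(A_\varphi+a_\varphi Q_\circ^{-1})^{-1}A_\varphi,\qquad Q^\psi=B_\psi(B_\psi+b_\psi P_\circ^{-1})^{-1}B_\psi .$$
For the weight $\varphi(x)\psi(y)$, Theorems 3.2 and 4.1 of [L] state that the optimal spectral denoiser has limiting loss
$$\operatorname{tr}(A_\varphi B_\psi)-\operatorname{tr}(P^\varphi Q^\psi). \tag{25}$$
To check the translation, note that Leeb's matrices are
$$\mathbf C=P_\circ^{1/2}A_\varphi,\qquad \mathbf D=P_\circ^{1/2}A_\varphi P_\circ^{1/2}+(a_\varphi/\gamma)(I-P_\circ).$$
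Since $P_\circ^{-1}-I=\gamma Q_\circ^{-1}$, we get $\mathbf C^T\mathbf D^{-1}\mathbf C=P^\varphi$. The column calculation is the same after absorbing the factors $t_k$.

We claim that
$$\int\varphi\,dM_{Q_\circ}\succeq P^\varphi, \tag{26}$$
with equality exactly when $\varphi A$ is a constant matrix times $\varphi a$. With $C=Q_\circ^{-1}$, the difference of the two sides is
$$a_\varphi\,C\Big[\int(\Sigma+C)^{-1}\frac{\varphi\,da}{a_\varphi}-\Big(\frac{A_\varphi}{a_\varphi}+C\Big)^{-1}\Big]C .$$
The claim follows because matrix inversion is strictly convex and strictly decreasing.

Taking $\varphi=1$ in (26) and its column analogue shows that $(P_\circ,Q_\circ)$ is a subsolution for every profile. Hence $(P,Q)\succeq(P_\circ,Q_\circ)$.

### 6.2 Proof of Theorem 2

**(a)** Monotonicity and (26) give
$$\int x\,dM_Q\succeq P^x\succ0,\qquad \int y\,dN_P\succeq Q^y\succ0 .$$
Comparing (2) with (25) proves the inequality. Equality forces equality in (26) for both rows and columns, and hence homogeneity. Conversely, homogeneity makes every step an equality.

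**(b)** For the indicator of a single block, (26) is an equality. Summing (25) over the blocks gives
$$\mathcal R^{\rm loc}=\operatorname{tr}(\bar A\bar B-P_+Q_+),\qquad P_+=F(Q_\circ),\quad Q_+=\tilde F(P_\circ).$$
Thus localized denoising performs one iteration of (1), starting from PCA. We also have $\mathcal R^{\rm shr}=\operatorname{tr}(\bar A\bar B-P_\circ Q_\circ)$ and
$$(P,Q)\succeq(P_+,Q_+)\succeq(P_\circ,Q_\circ)\succ0 .$$

Suppose $A$ is not homogeneous; the other case is symmetric. By (26), $P_+\ne P_\circ$, so $\mathcal R^{\rm loc}<\mathcal R^{\rm shr}$.

If $Q=Q_+$, then $\tilde F(P)=\tilde F(P_\circ)$. By (3) and the injectivity of $\chi$, this forces $\Gamma^{1/2}(P-P_\circ)\Gamma^{1/2}=0$ in every block. Then $\operatorname{tr}[\bar B(P-P_\circ)]=0$, contradicting $P\ne P_\circ$. So $Q\ne Q_+$, and $\operatorname{tr}(PQ)>\operatorname{tr}(P_+Q_+)$.

**(c)** By Lemma 4(d), $\operatorname{tr}(PQ)>0$ exactly when $Q\ne0$. Put $\mathcal L(C)=\int\Sigma C\Sigma\,da$ and $\tilde{\mathcal L}(C)=\int\Gamma C\Gamma\,db$. For $C\succeq0$, (3) gives
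$$\frac{\mathcal L(C)}{1+\|\Sigma\|_\infty\|C\|}\preceq F(C)\preceq\mathcal L(C),$$
and similarly for $\tilde F$.

If $\tilde{\mathcal L}\mathcal L$ has spectral radius greater than $1$, the Perron–Frobenius theorem for cones gives a corresponding nonzero eigenvector $C\succeq0$. For small $\varepsilon>0$, the pair $(F(\varepsilon C),\varepsilon C)$ is a subsolution. Hence $Q\ne0$.

Conversely, suppose $Q\ne0$. Lemma 4(b) gives $\mathcal L(Q)\succeq2F(Q/2)\succeq(1+\delta)P$ for some $\delta>0$, and likewise $\tilde{\mathcal L}(P)\succeq(1+\delta)Q$. The spectral radius is therefore at least $(1+\delta)^2$. ∎

### 6.3 Proof of Corollary 3

The whitened signal $\Xi^{-1/2}UV^T\Theta^{-1/2}$ has a prior satisfying (P1) and (P2), with $\Sigma_i=\Sigma_0/x_i$, $\Gamma_j=\Gamma_0/y_j$ and zero means. Frobenius loss for the original signal equals the loss with weight $xy$ for the whitened signal. Part (a) follows from Proposition 7, Theorem 1(a) and the uniform integrability noted after (12).

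For (b), we have $P,Q>0$. Use the design $\Phi_i=K_Q(x_i)^{1/2}$, $\Psi_j=L_P(y_j)^{1/2}$. These functions are continuous and bounded above and away from zero. Steps 1 and 2 of Section 4.3, with no approximation needed, show that the design is $h_0$-stable.

Conjugating (11) by $\operatorname{diag}(\Phi_i;\Psi_j)^{-1}$ gives, for some constant $c_0>0$ and with probability tending to one,
$$\begin{pmatrix}D&-G\\-G^T&\tilde D\end{pmatrix}\succeq c_0I .$$
Since $D,\tilde D$ are bounded, $\|D^{-1/2}G\tilde D^{-1/2}\|\le1-\delta$ for some $\delta>0$. The matrix in (b) is a rank-one perturbation of this one, so Weyl's inequality completes the proof. ∎
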